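\documentclass{article}

\usepackage{amsfonts,amssymb,latexsym,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Cn}{{\mathbb C}}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\cB}{{\cal B}}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\title{Beurling's sampling theorem with derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recovery of a band-limited function on $\mathbb{R}^d$ from its partial
derivatives of order less than $m$ on an arbitrary set $X$ is considered.
For $m=1$ and unit bandwidth, Beurling's sharp sufficient condition is
$\rho<\pi/2$, where $\rho$ is the covering radius of $X$. Adcock, Gataric, and
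Hansen obtained a condition of the form $\rho<(1/e+o(1))m$ and asked for a sharp
one. We prove that $\rho\le m$ is sufficient in every dimension, for every
symmetric convex spectrum, and in all $L_p$-norms, $1\le p\le\infty$. No factor
larger than $1$ is admissible for all $m$ and $d$. For the spectrum in a ball,
in each fixed dimension, we also estimate the sampling constant in the uniform
norm from both sides in terms of $\rho$ alone. It stays bounded as $m\to\infty$
if and only if $\rho\le m+O(m^{1/3})$.
\end{abstract}

\section{Introduction}

A classical theorem of Beurling~\cite{Beu} says that
\begin{equation}
\|f\|_\infty\le C\sup_{x\in X}|f(x)|\quad\mbox{whenever}\quad
\rho(X):=\sup_{y\in\rd}\dist(y,X)<\frac\pi2,
\label{beurling}
\end{equation}
for all bounded functions $f$ with spectrum in the unit ball of $\rd$. Nothing
is required of $X$ except the bound on its covering radius $\rho(X)$, and the
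number $\pi/2$ is optimal. Benedetto and Wu~\cite{BW} and Olevskii and
Ulanovskii~\cite{OU} extended the theorem to symmetric convex spectra, the
distance being measured in the polar norm. Weighted $L_2$-versions, which allow
the points to cluster, were given by Gr\"ochenig~\cite{Gr} and, under
Beurling's condition in all dimensions, by Adcock, Gataric, and
Hansen~\cite{AGH0}.

Larger gaps should be admissible if all derivatives of order less than $m$ are
measured at each point. For equispaced points on the line the critical radius
becomes $\pi m/2$. More generally, separated subsets of the line are governed by
their density counted with multiplicities, see Gr\"ochenig, Romero, and
St\"ockler~\cite{GRS}. Univariate gap conditions with explicit reconstruction
algorithms are due to Razafinjatovo~\cite{Raz} and Antony Selvan~\cite{Sel}. In
several variables, Gr\"ochenig and Razafinjatovo~\cite{GR} found necessary
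density conditions. A sufficient condition was obtained by Adcock, Gataric, and
Hansen~\cite{AGH}. They proved that
\begin{equation}
a\|f\|_2^2\le\sum_{x\in X}\sum_{[\alpha]<m}\frac{|D^\alpha f(x)|^2}{\alpha!}
\int\limits_{V_x}(y-x)^{2\alpha}\,dy\le b\|f\|_2^2,
\label{agh}
\end{equation}
where $V_x$ are the Voronoi cells and $a,b>0$ are explicit, provided that
$\rho(X)$ is less than a certain number depending on $m$ and $d$. This number is
asymptotic to $m/e$ as $m\to\infty$, and we know of no better multivariate
bound. In~\cite[Section~3.1]{AGH} it is stated as an open problem whether sharp
results like Beurling's hold for sampling with derivatives.

A related question was studied in the Fock space by Borichev, Hartmann, Kellay,
and Massaneda~\cite{BHKM}. They measure the derivatives at a point by a quotient
norm and give a necessary and a sufficient covering condition for sampling with
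unbounded multiplicities. We borrow this way of measuring the data. It leads to
a sampling constant $A_m(X)$ for the uniform norm which does not depend on a
choice of weights, see~(\ref{defA}).

Here we find the sharp constant in the problem of Adcock, Gataric, and Hansen.
We show that
\begin{equation}
\rho(X)\le m
\label{main}
\end{equation}
implies~(\ref{agh}), its analogs in $L_p$, and a bound for $A_m(X)$ by an
absolute constant. As in~\cite{BW},~\cite{OU}, the spectrum may be any symmetric
convex body. Condition~(\ref{main}) is sharp in two senses. First, for every
$c>1$ there are $m$, $d$, and a lattice $X\subset\rd$ with $\rho(X)<cm$ for which
even uniqueness fails. Thus the best constant valid for all orders and
dimensions is $1$. The univariate constant $\pi/2$ is already wrong for $d=2$,
$m=3$. Second, in any fixed dimension and for every set $X$, stability is lost
as soon as $\rho(X)$ passes $m$. If $\rho(X)=m+t$ and $0\le t\le c_1d^{-5}m$,
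then
\begin{equation}
c(d)\exp\left(\frac{t^{3/2}}{16\sqrt m}\right)\le A_m(X)\le
C\exp\left(Cd^{9/2}\,\frac{t^{3/2}}{\sqrt m}\right).
\label{twosided}
\end{equation}
This yields a necessary and sufficient geometric condition for stability that is
uniform in $m$. We do not compute the critical radius for an individual pair
$m,d\ge2$, and our constants in the $L_p$-inequalities, $p<\infty$, are not
explicit.

The factor $1/e$ in~\cite{AGH} comes from the remainder $\rho^m/m!$ in Taylor's
formula. We restrict $f$ to straight lines, as in~\cite{OU}, and replace this
remainder by a majorant known from the theory of Bessel functions. Beyond the
radius $m$, we find two sampling points which are seen at an obtuse angle from a
point where $|f|$ is large, and show that the data at these two points cannot
both be small.

Section~2 contains definitions and known facts. The sufficiency of~(\ref{main})
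is established in Section~3, and estimates~(\ref{twosided}) in Section~4.
Section~5 deals with the failure of uniqueness and the critical radius. Examples
are collected in Section~6.

\section{Notation and basic facts}

We write $(x,y)$ and $|x|$ for the inner product and the Euclidean norm in $\rd$,
$U$ for the closed unit ball, and $v_d=\pi^{d/2}/\Gamma(d/2+1)$ for its volume.
For $\alpha\in\Z_+^d$, the symbols $\alpha!$, $x^\alpha$, $D^\alpha$ have their
usual meaning, and $[\alpha]=\alpha_1+\dots+\alpha_d$. Let $m\in\N$. A function
$f$ {\em vanishes to order $m$} at $x$ if $D^\alpha f(x)=0$ for all $[\alpha]<m$.

The letter $K$ stands for a convex body in $\rd$ symmetric about the origin,
$\|\cdot\|_K$ is the norm with the unit ball $K$, and
$K^\circ=\{\xi:\ (x,\xi)\le1\ \mbox{for all}\ x\in K\}$. Sampling sets
$X\subset\rd$ are assumed to be nonempty and closed. We put
$$
\rho_K(X)=\sup_{y\in\rd}\min_{x\in X}\|y-x\|_K,\qquad \rho(X)=\rho_U(X).
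$$

The spectrum of a function is the support of its distributional Fourier
transform, normalized so that $e^{i(x,\xi)}$ has the spectrum $\{\xi\}$. By
$\cB(K^\circ)$ we denote the space of bounded continuous functions with spectrum
in $K^\circ$, and $\cB_1=\cB([-1,1])$. By the Paley--Wiener and
Phragm\'en--Lindel\"of theorems, $\cB(K^\circ)$ consists of the entire functions
which are bounded on $\rd$ and satisfy
\begin{equation}
|f(x+iy)|\le\|f\|_\infty\, e^{\|y\|_K},\qquad x,y\in\rd.
\label{pw}
\end{equation}
Hence, if $f\in\cB(K^\circ)$ and $\|e\|_K=1$, then $s\mapsto f(x+se)$ belongs to
$\cB_1$, and Bernstein's inequality gives
\begin{equation}
|f(x)-f(y)|\le\|f\|_\infty\|x-y\|_K,\qquad x,y\in\rd.
\label{bern}
\end{equation}
A function $f\in L_p$, $1\le p<\infty$, with spectrum in $K^\circ$ satisfies
$f=f*\chi$ for a Schwartz function $\chi$ depending only on $K$. In particular,
it belongs to $\cB(K^\circ)$.

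For $f\in\cB(K^\circ)$ and $x\in\rd$, set
$$
|f|_{x,m}=\inf\big\{\|h\|_\infty:\ h\in\cB(K^\circ),\ f-h\
\mbox{vanishes to order $m$ at $x$}\big\}.
$$
This quantity depends only on the numbers $D^\alpha f(x)$, $[\alpha]<m$.
Clearly, $|f|_{x,m}\le\|f\|_\infty$ and $|f|_{x,1}=|f(x)|$. The {\em sampling
constant} $A_m(X)$ is the least $A$ such that
\begin{equation}
\|f\|_\infty\le A\sup_{x\in X}|f|_{x,m}\quad\mbox{for all}\quad f\in\cB(K^\circ),
\label{defA}
\end{equation}
and $A_m(X)=\infty$ if there is no such $A$. No other weighting of the
derivatives has a better condition number. Indeed, let $\nu_x(f)$ be seminorms
depending only on $D^\alpha f(x)$, $[\alpha]<m$, and let
$a\|f\|_\infty\le\sup_{x\in X}\nu_x(f)\le b\|f\|_\infty$ on $\cB(K^\circ)$. Then
$\nu_x(f)\le b|f|_{x,m}$, and so $b/a\ge A_m(X)$.

The covering density of a lattice $\Lambda\subset\rd$ is
$v_d\,\rho(\Lambda)^d/\det\Lambda$. We need the following weak form of a theorem
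of Rogers.

\begin{prop}[\cite{Rog}]
\label{rogers}
There is an absolute constant $C_0\ge1$ such that, for every $d\in\N$, some
lattice in $\rd$ has covering density at most $C_0d^2$.
\end{prop}

\section{Sampling inequalities}

All results of this section are derived from a univariate statement.

\begin{prop}
\label{prop1d}
There exist absolute constants $c_0,q\in(0,1)$ with the following property. If
$g\in\cB_1$ vanishes to order $m$ at $0$, then
$$
|g(s)|\le q\|g\|_\infty\quad\mbox{for all real $s$ with}\quad |s|\le m+c_0m^{1/3}.
$$
\end{prop}

We first construct a majorant for such functions. Let $\Omega$ be the complex
plane cut along $(-\infty,-m]$ and $[m,\infty)$, and let
$\psi(z)=\sqrt{m^2-z^2}$ be the branch with $\Re\psi>0$ in $\Omega$. Put
$$
w(z)=\frac{z\,e^{\psi(z)/m}}{m+\psi(z)},\qquad u(z)=m\log|w(z)|.
$$
On the cuts $\psi$ is purely imaginary and $|m+\psi(z)|=|z|$. Thus $|w|$ extends
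continuously to $\Cn$, and $u=0$ on the cuts. For the Bessel function $g=J_m$,
inequality~(\ref{major}) below is Kapteyn's inequality~\cite[\S\,8.7]{Wat}. The
argument we use for it is familiar from the theory of incomplete polynomials,
cf.~\cite{SV}.

\begin{lem}
\label{lemmaj}
If $g\in\cB_1$ vanishes to order $m$ at $0$, then
\begin{equation}
|g(z)|\le\|g\|_\infty\,e^{u(z)},\qquad z\in\Cn.
\label{major}
\end{equation}
The function $u$ increases on $(0,m]$, and
\begin{eqnarray}
u(s)&\le&-\frac23\,\frac{(m-s)^{3/2}}{\sqrt m},\qquad 0\le s\le m,
\label{inside}\\
u(z)&\le&3\,\frac{|z-m|^{3/2}}{\sqrt m},\qquad |z-m|\le\frac m2.
\label{near}
\end{eqnarray}
\end{lem}

{\bf Proof.} The only zero of $w$ is a simple zero at the origin, so $g/w^m$ is
holomorphic in $\Omega$. As $z\to\infty$, we have $\Re\psi(z)=|\Im z|+o(1)$ and
$|z|/|m+\psi(z)|\to1$, whence $u(z)=|\Im z|+o(1)$. By~(\ref{pw}), $g/w^m$ is
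bounded in $\Omega$. Its modulus does not exceed $\|g\|_\infty$ on the cuts, and
(\ref{major}) follows from the maximum principle for bounded holomorphic
functions.

Since $\psi\psi'=-z$ and $(m+\psi)(m-\psi)=z^2$, we have
$$
m\,\frac{w'(z)}{w(z)}=\frac mz-\frac z{m+\psi(z)}=\frac{\psi(z)}z.
$$
Therefore, for $0<s\le m$,
$$
u(s)=-\int\limits_s^m\frac{\sqrt{m^2-r^2}}r\,dr\le
-\int\limits_s^m\sqrt{\frac{m-r}m}\,dr,
$$
which gives the monotonicity and~(\ref{inside}). If $|z-m|\le m/2$, then
$|\psi(z)/z|\le\sqrt{10|z-m|/m}$. Integration over the segment from $m$ to $z$
gives~(\ref{near}). $\Diamond$

\bigskip

{\bf Proof of Proposition~\ref{prop1d}.} We may assume that $\|g\|_\infty=1$ and
$s\ge0$. Put $G(\zeta)=g(m+m^{1/3}\zeta)$. By~(\ref{major}) and~(\ref{near}),
$|G|\le3$ in the disc $|\zeta|\le1/2$. Cauchy's estimate then gives
$|G''|\le96$ in the disc $|\zeta|\le1/4$. Fix $c_0\in(0,1/12)$ so small that
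$$
q:=\frac{1+q_0}2+192c_0^2<1,\qquad\mbox{where}\quad
q_0=\exp\Big(-\frac23c_0^{3/2}\Big).
$$
By~(\ref{major}) and~(\ref{inside}), $|g|\le q_0\le q$ on $[0,m-c_0m^{1/3}]$. If
$\zeta\in[-c_0,c_0]$, then $|G(\zeta-2c_0)|\le q_0$ and $|G(\zeta+2c_0)|\le1$.
Estimating the second difference by the second derivative, we get
$$
2|G(\zeta)|\le q_0+1+96(2c_0)^2=2q.\quad\Diamond
$$

\begin{theo}
\label{theosup}
If $\rho_K(X)\le m+c_0m^{1/3}$, then the sampling constant for $\cB(K^\circ)$
satisfies
$$
A_m(X)\le\frac{1+q}{1-q}.
$$
\end{theo}

{\bf Proof.} Let $f\in\cB(K^\circ)$ and $y\in\rd$, and let $x\in X$ be nearest
to $y$ in the norm $\|\cdot\|_K$. Take any $h\in\cB(K^\circ)$ such that $f-h$
vanishes to order $m$ at $x$. Proposition~\ref{prop1d}, applied to $f-h$ on a
line through $x$ and $y$, yields
$$
|f(y)|\le q\big(\|f\|_\infty+\|h\|_\infty\big)+\|h\|_\infty.
$$
Hence $|f(y)|\le q\|f\|_\infty+(1+q)|f|_{x,m}$, and we take the supremum over
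$y$. $\Diamond$

\bigskip

To state the result for $p<\infty$, consider a Borel map $y\mapsto x_y$ of $\rd$
into $X$ and set
$$
Mf(y)=\sum_{[\alpha]<m}\big|D^\alpha f(x_y)\,(y-x_y)^\alpha\big|.
$$

\begin{theo}
\label{theoLp}
Let $1\le p<\infty$ and $0<\delta<m+c_0m^{1/3}$. Suppose
\begin{itemize}
\setlength{\itemsep}{0cm}
\item[$(a)$] $\|y-x_y\|_K\le\delta$ for all $y\in\rd$;
\item[$(b)$] $f\in L_p$ and the spectrum of $f$ lies in $K^\circ$.
\end{itemize}
Then
\begin{equation}
a\|f\|_p\le\|Mf\|_p\le b\|f\|_p,
\label{Lp}
\end{equation}
where $a,b>0$ depend only on $K$, $m$, $p$, and $\delta$.
\end{theo}

{\bf Proof.} In this proof the constants $C$ depend only on $K$, $m$, $p$, and
$\delta$.

1) Let $F\in\cB(K^\circ)$. We claim that
\begin{equation}
|F(y)|\le q\|F\|_\infty+C\,MF(y),\qquad y\in\rd.
\label{pointwise}
\end{equation}
Write $x=x_y$ and $r=\|y-x\|_K$. If $r\le q$, then~(\ref{pointwise}) follows
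from~(\ref{bern}), because $|F(x)|\le MF(y)$. Let $r>q$. The function
$g(s)=F(x+s(y-x)/r)$ belongs to $\cB_1$, and
$$
|g^{(j)}(0)|=r^{-j}\bigg|\sum_{[\alpha]=j}\frac{j!}{\alpha!}
D^\alpha F(x)(y-x)^\alpha\bigg|\le C\,MF(y),\qquad 0\le j<m.
$$
Solving a Vandermonde system, we find a linear combination $h$ of the functions
$e^{ils/m}$, $0\le l<m$, such that $g-h$ vanishes to order $m$ at $0$ and
$\|h\|_\infty\le C\,MF(y)$. By Proposition~\ref{prop1d},
$|g(r)|\le q\|F\|_\infty+(1+q)\|h\|_\infty$, and~(\ref{pointwise}) is proved.

2) Put $\eta=(1-q)/4$ and choose $y_0$ with $|F(y_0)|\ge(1-\eta)\|F\|_\infty$.
By~(\ref{bern}), $|F|\ge\frac{1+q}2\|F\|_\infty$ on $y_0+\eta K$. On this set
(\ref{pointwise}) gives $C\,MF\ge\frac{1-q}2\|F\|_\infty$. Consequently,
\begin{equation}
\|F\|_\infty\le C\|MF\|_p.
\label{supLp}
\end{equation}
Fix $\varepsilon>0$ such that $(1+\varepsilon)\delta<m+c_0m^{1/3}$. The above
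argument applies to the body $K/(1+\varepsilon)$ as well, so~(\ref{supLp}) holds
for all $F\in\cB((1+\varepsilon)K^\circ)$.

3) We pass to $L_p$ by the usual localization, cf.~\cite{OU}. Take a Schwartz
function $\varphi$ with spectrum in $\varepsilon K^\circ$ and $\varphi(0)=1$.
For $v\in\rd$, the function $F_v(y)=f(y)\varphi(y-v)$ belongs to
$\cB((1+\varepsilon)K^\circ)$. Let $\Phi(y)=(1+|y|)^{-d-1}$. By Leibniz's formula
and $(a)$, we have $MF_v(y)\le C\,Mf(y)\,\Phi(y-v)$. So~(\ref{supLp}) implies
$$
|f(v)|^p=|F_v(v)|^p\le C\int\limits_{\rd}\big(Mf(y)\big)^p\,\Phi^p(y-v)\,dy.
$$
Integration in $v$ gives the left inequality in~(\ref{Lp}). Finally, $(a)$ and
the identity $D^\alpha f=f*D^\alpha\chi$ show that $Mf\le C\,|f|*\Phi$, which
gives the right one. $\Diamond$

\begin{coro}
\label{coroframe}
Let $1\le p<\infty$, let $X$ be countable, and let $\rd$ be partitioned into
Borel sets $V_x\subset x+mK$, $x\in X$. Then, for all $f\in L_p$ with spectrum in
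$K^\circ$,
$$
a\|f\|_p^p\le\sum_{x\in X}\sum_{[\alpha]<m}|D^\alpha f(x)|^p
\int\limits_{V_x}\big|(y-x)^\alpha\big|^p\,dy\le b\|f\|_p^p,
$$
where $a,b>0$ depend only on $K$, $m$, and $p$. In particular, (\ref{main})
implies~(\ref{agh}).
\end{coro}

{\bf Proof.} Put $x_y=x$ for $y\in V_x$. The double sum is comparable to
$\|Mf\|_p^p$, and Theorem~\ref{theoLp} applies with $\delta=m$. $\Diamond$

\section{Growth of the sampling constant}

From now on $K=K^\circ=U$ unless stated otherwise. The next theorem
contains~(\ref{twosided}).

\begin{theo}
\label{theogrowth}
There exist absolute constants $c_1\in(0,1)$ and $C>0$ such that the following
statements hold for all $m,d\in\N$ and $X\subset\rd$. Let $0\le t\le m$ and
$T=t^{3/2}/\sqrt m$.
\begin{itemize}
\setlength{\itemsep}{0cm}
\item[$(A)$] If $\rho(X)\ge m+t$, then $A_m(X)\ge c(d)\,e^{T/16}$, where $c(d)>0$
depends only on $d$.
\item[$(B)$] If $\rho(X)\le m+t$ and $t\le c_1d^{-5}m$, then
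$A_m(X)\le C\exp(Cd^{9/2}T)$.
\end{itemize}
\end{theo}

For item $(B)$ we need a geometric lemma.

\begin{lem}
\label{lemgeom}
Let $0<t\le m$, $\rho(X)\le m+t$, and $\dist(y,X)\ge m$. Then $X$ contains points
$x_j=y+r_je_j$, $j=1,2$, such that
$$
|e_1|=|e_2|=1,\qquad m\le r_j\le m+4dt,\qquad (e_1,e_2)\le-\frac1{4d}.
$$
\end{lem}

{\bf Proof.} Assume that $y=0$, and consider the compact set
$$
E=\{x/|x|:\ x\in X,\ |x|\le m+4dt\}.
$$
Put $R=3dt$. Given a unit vector $e$, there is $x\in X$ with $|x-Re|\le m+t$.
Then $m\le|x|\le m+4dt$ and
$$
\Big(\frac x{|x|},e\Big)=\frac{|x|^2+R^2-|x-Re|^2}{2R|x|}\ge
-\frac{3mt}{2R|x|}\ge-\frac1{2d}.
$$
Let $z$ be the point of the convex hull of $E$ nearest to the origin. If $z\ne0$
and $e=-z/|z|$, then $(e',e)\le-|z|$ for all $e'\in E$. Hence $|z|\le1/(2d)$.

By Carath\'eodory's theorem, $z=\sum_{j=0}^d\lambda_je_j$, where $e_j\in E$,
$\lambda_j\ge0$, and $\sum\lambda_j=1$. If all the products $(e_i,e_j)$ were
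greater than $-1/(4d)$, we would have
$$
|z|^2>\sum_{j=0}^d\lambda_j^2-\frac1{4d}\ge\frac1{d+1}-\frac1{4d}\ge\frac1{4d^2},
$$
a contradiction. $\Diamond$

\bigskip

{\bf Proof of Theorem~\ref{theogrowth}.}
$(A)$ Since $A_m(X)\ge1$, we may assume that $t>0$. After a translation,
$|x|\ge m+3t/4$ for all $x\in X$. Put
$$
a=\frac12\sqrt{\frac tm},\qquad \lambda=\frac{ta}4=\frac T8,\qquad
f(z)=\int\limits_{|\xi|\le a}e^{-\lambda|\xi|^2/a^2}e^{i(z,\xi)}\,d\xi.
$$
Then $a\le1/2$, $f\in\cB(U)$, and
\begin{equation}
\|f\|_\infty\ge f(0)\ge v_d(a/2)^de^{-\lambda/4}.
\label{f0}
\end{equation}

Fix $x\in X$. For a polynomial $P$ of total degree less than $m$, set
$$
J(P)=\int\limits_{|\xi|\le a}P(\xi)\,e^{-\lambda|\xi|^2/a^2}e^{i(x,\xi)}\,d\xi.
$$
We shall prove that
\begin{equation}
|J(P)|\le3v_{d-1}a^de^{-3\lambda/4}\max_U|P|.
\label{J}
\end{equation}
Let $\max_U|P|=1$. Rotating the coordinates, assume that $x=(|x|,0,\dots,0)$, and
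write $\xi=(\xi_1,\xi')$. Fix $\xi'$ with $|\xi'|<a$, and put
$b=\sqrt{a^2-|\xi'|^2}$, $l=\sqrt{1-|\xi'|^2}$. In the integral over
$\xi_1\in[-b,b]$ we replace this segment by the other three sides of the
rectangle
$$
\{\zeta=\xi_1+i\eta:\ |\xi_1|\le b,\ 0\le\eta\le a/2\}.
$$

The Green function of $\Cn\setminus[-l,l]$ with the pole at infinity has gradient
of length $|l^2-\zeta^2|^{-1/2}$. In the rectangle,
$$
|l^2-\zeta^2|^{-1/2}\le(l^2-\xi_1^2)^{-1/2}\le(1-a^2)^{-1/2}\le1+a^2=1+\frac t{4m}.
$$
Since $|P(\cdot,\xi')|\le1$ on $[-l,l]$, the Bernstein--Walsh inequality gives
$|P(\zeta,\xi')|\le e^{(m+t/4)\eta}$. Hence the modulus of the integrand at
$\zeta$ is at most
$$
\exp\left(-\frac{t\eta}2-\frac{\lambda(|\xi|^2-\eta^2)}{a^2}\right).
$$
This does not exceed $e^{-3\lambda/4}$ on the upper side, where $\eta=a/2$, and
on the vertical sides, where $|\xi|=a$. The length of the path is at most $3a$.
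Integrating over $\xi'$, we obtain~(\ref{J}).

By the Hahn--Banach and Riesz theorems, there is a complex measure $\mu$ on $U$,
of total variation at most $3v_{d-1}a^de^{-3\lambda/4}$, such that
$J(P)=\int P\,d\mu$ for all $P$ of degree less than $m$. The function
$h(z)=\int e^{i(z-x,\xi)}\,d\mu(\xi)$ belongs to $\cB(U)$, and
$$
D^\alpha h(x)=J\big((i\xi)^\alpha\big)=D^\alpha f(x),\qquad[\alpha]<m.
$$
Thus $|f|_{x,m}\le3v_{d-1}a^de^{-3\lambda/4}$ for every $x\in X$. In view
of~(\ref{f0}), we have $A_m(X)\ge c(d)e^{\lambda/2}=c(d)e^{T/16}$.

\medskip

$(B)$ By Theorem~\ref{theosup}, we may assume that $t\ge c_0m^{1/3}$, that is,
$T\ge c_0^{3/2}$. Fix an absolute constant $C_1$ such that
\begin{equation}
\frac{\sqrt{C_1}}{540}>9+3c_0^{-3/2},
\label{C1}
\end{equation}
put $c_1=2^{-11}/C_1$, and set
$$
\kappa=\frac1{4d},\qquad \tau=4dt,\qquad L=\frac{C_1}{\kappa^3},\qquad
S=\frac{\tau^{3/2}}{\sqrt m},\qquad H=\frac{(\kappa L)^{3/2}S}{12}.
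$$
Then
\begin{equation}
\kappa L\ge4,\qquad 2L\tau\le\kappa m,\qquad S\ge c_0^{3/2},
\label{param}
\end{equation}
and $H$ is an absolute constant times $d^{9/2}T$. It is enough to show that
$$
A_m(X)\le1/\eta,\qquad\mbox{where}\quad\eta=\min\Big\{\frac{1-q}4,\ e^{-H}\Big\}.
$$
Suppose not. Then there is $f\in\cB(U)$ with $\|f\|_\infty=1$ and
$|f|_{x,m}<\eta$ for all $x\in X$. For each $x\in X$, choose $f_x\in\cB(U)$ which
vanishes to order $m$ at $x$ and satisfies $\|f-f_x\|_\infty\le\eta$. Note that
$\|f_x\|_\infty\le1+\eta\le2$.

1) Choose $y$ with $|f(y)|>(1+q)/2$. If $|y-x|\le m$ for some $x\in X$, then
Proposition~\ref{prop1d}, applied to $f_x$, gives
$|f(y)|\le q(1+\eta)+\eta\le(1+q)/2$. Hence $\dist(y,X)\ge m$. Let
$x_j=y+r_je_j$ be the points from Lemma~\ref{lemgeom}, so that
$m\le r_j\le m+\tau$ and $(e_1,e_2)\le-\kappa$.

2) Consider the points $y-se_1$, $L\tau\le s\le2L\tau$. By~(\ref{param}),
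$s\le\kappa r_2$, and therefore
$$
|y-se_1-x_2|^2\le r_2^2-2\kappa sr_2+s^2\le\Big(r_2-\frac{\kappa s}2\Big)^2.
$$
It follows that $|y-se_1-x_2|\le m+\tau-\kappa L\tau/2\le m-\kappa L\tau/4$. We
apply (\ref{major}) and~(\ref{inside}) to $f_{x_2}$ on a line through $x_2$ and
$y-se_1$. This gives $|f_{x_2}(y-se_1)|\le2e^{-H}$, whence
$$
|f_{x_1}(y-se_1)|\le2\eta+2e^{-H}\le4e^{-H}.
$$
Now put $g(s)=\frac12f_{x_1}(x_1-se_1)$. This function belongs to $\cB_1$,
vanishes to order $m$ at $0$, and satisfies $\|g\|_\infty\le1$. Moreover,
\begin{equation}
|g(r_1)|\ge\frac{|f(y)|-\eta}2\ge\frac18,\qquad
|g|\le2e^{-H}\ \ \mbox{on}\ \ I=[r_1+L\tau,\,r_1+2L\tau].
\label{g}
\end{equation}

3) By Lemma~\ref{lemmaj}, $g/w^m$ is holomorphic and bounded by $1$ in the upper
and in the lower half-plane. The interval $I$ lies on a cut, where $|w|=1$. So the
two-constants theorem and~(\ref{g}) yield
\begin{equation}
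\log|g(z)|\le u(z)+\log2-H\omega(z),\qquad
\omega(z)=\frac1\pi\int\limits_I\frac{|\Im z|}{|s-z|^2}\,ds,
\label{twoconst}
\end{equation}
for all nonreal $z$. Let $z=r_1+\tau e^{i\theta}$. Then $|z-m|\le2\tau\le m/2$,
and $u(z)\le9S$ by~(\ref{near}). Also $|s-z|\le3L\tau$ for $s\in I$, and so
$\omega(z)\ge|\sin\theta|/(9\pi L)$. The mean value of $\omega$ over this circle
is thus at least $2/(9\pi^2L)\ge1/(45L)$. Since $\log|g|$ is subharmonic in the
whole plane, (\ref{g}) and~(\ref{twoconst}) imply
$$
-\log8\le\log|g(r_1)|\le9S+\log2-\frac H{45L}
=9S+\log2-\frac{\sqrt{C_1}}{540}\,S.
$$
As $\log16<3$ and $S\ge c_0^{3/2}$, this contradicts~(\ref{C1}). $\Diamond$

\begin{coro}
\label{coroiff}
Let $d$ be fixed, and let $X_m\subset\rd$, $m\in\N$. Then
$$
\limsup_{m\to\infty}A_m(X_m)<\infty\quad\mbox{if and only if}\quad
\limsup_{m\to\infty}\frac{\rho(X_m)-m}{m^{1/3}}<\infty.
$$
\end{coro}

{\bf Proof.} For a fixed $N>0$, take $t=Nm^{1/3}$ in Theorem~\ref{theogrowth}.
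Then $T=N^{3/2}$, and $t\le c_1d^{-5}m$ for all large $m$. Item $(B)$ gives the
sufficiency. Item $(A)$, with $N$ arbitrarily large, gives the necessity.
$\Diamond$

\section{The critical radius}

Now we drop the requirement that the constants be uniform in $m$. Denote by
$r(m,d)$ the supremum of all $\delta$ such that $A_m(X)<\infty$ for every
$X\subset\rd$ with $\rho(X)\le\delta$. In this notation, Beurling's theorem and
its sharpness read $r(1,d)=\pi/2$.

The count of dimensions in the next proof is the lattice case of the Landau-type
density condition, cf.~\cite{GR}. We apply it to Rogers' thin coverings.

\begin{prop}
\label{propnon}
Let $m,d\in\N$, and let
\begin{equation}
\delta>\Big(m+\frac{d-1}2\Big)\big(C_0d^2(d+1)\big)^{1/d}.
\label{delta}
\end{equation}
Then there exist a lattice $\Lambda\subset\rd$ with $\rho(\Lambda)=\delta$ and a
nonzero Schwartz function with spectrum in $U$ which vanishes to order $m$ at
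every point of $\Lambda$.
\end{prop}

{\bf Proof.} Choose $\delta_1<\delta$ which also satisfies~(\ref{delta}). By
Proposition~\ref{rogers}, there is a lattice $\Lambda_1$ with
$\rho(\Lambda_1)=\delta_1$ and $\det\Lambda_1\ge v_d\delta_1^d/(C_0d^2)$. The
lattice
$$
\Lambda_1^\perp=\{\xi:\ (x,\xi)\in2\pi\Z\ \mbox{for all}\ x\in\Lambda_1\}
$$
has determinant $(2\pi)^d/\det\Lambda_1$. Averaging over its fundamental domain,
we find $\xi_0$ such that the set $\Sigma=U\cap(\xi_0+\Lambda_1^\perp)$ has at
least $v_d\det\Lambda_1/(2\pi)^d$ elements. Since
$$
\frac{\Gamma(d/2+1)^2}{(d+1)!}=\int\limits_0^1\big(s(1-s)\big)^{d/2}ds\le2^{-d},
$$
we have $v_d^2/(2\pi)^d\ge1/(d+1)!$. Using the inequality between the arithmetic
and geometric means, we get
$$
\#\Sigma\ge\frac{\delta_1^d}{C_0d^2(d+1)!}>
\frac1{d!}\Big(m+\frac{d-1}2\Big)^d\ge\frac{m(m+1)\cdots(m+d-1)}{d!}.
$$
The last expression is the number of $\alpha\in\Z_+^d$ with $[\alpha]<m$. Hence
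some nonzero sum $f(z)=\sum_{\xi\in\Sigma}c_\xi e^{i(z,\xi)}$ vanishes to order
$m$ at the origin. As $f(z+x)=e^{i(x,\xi_0)}f(z)$ for $x\in\Lambda_1$, it
vanishes to order $m$ on all of $\Lambda_1$.

Put $\gamma=\delta_1/\delta$ and $\Lambda=\gamma^{-1}\Lambda_1$. If $\varphi$ is
a nonzero Schwartz function with spectrum in $(1-\gamma)U$, then
$f(\gamma z)\varphi(z)$ has the required properties. $\Diamond$

\bigskip

For such a lattice no sampling inequality can hold, whatever the exponent $p$ and
the weights. So the next theorem also shows that the factor $1$ in front of $m$
cannot be increased in Corollary~\ref{coroframe}.

\begin{theo}
\label{theocrit}
There is an absolute constant $C$ such that, for all $m,d\in\N$,
\begin{equation}
m+\max\Big\{c_0m^{1/3},\ \frac{c_1m}{d^5}\Big\}\le r(m,d)\le
\Big(m+\frac{d-1}2\Big)\Big(1+\frac{C\log(d+1)}d\Big)
\label{rmd}
\end{equation}
and
\begin{equation}
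m+c_0m^{1/3}\le\inf_{d\in\N}r(m,d)\le m+C\sqrt{m\log(m+1)}.
\label{rm}
\end{equation}
In particular,
$$
\inf_{m,d\in\N}\frac{r(m,d)}m=1.
$$
\end{theo}

{\bf Proof.} The lower bounds are given by Theorem~\ref{theosup} and
Theorem~\ref{theogrowth}, item $(B)$. The upper bound in~(\ref{rmd}) follows from
Proposition~\ref{propnon}. Choosing $d=\lceil\sqrt{m\log(m+1)}\,\rceil$ in it, we
obtain the upper bound in~(\ref{rm}). $\Diamond$

\section{Examples}

We finish with three concrete situations.

\medskip

I. Let $d=1$. The function $\sin^m(x/m)$ belongs to $\cB_1$ and vanishes to order
$m$ on $\pi m\Z$. Thus $r(m,1)\le\pi m/2$, which corresponds to the Nyquist rate.
Now take $X=2\theta m\Z$, where $0<\theta<\pi/2$ is fixed. The number of data per
unit length exceeds the Nyquist rate for all such $\theta$. If $\theta\le1$, then
$A_m(X)$ is bounded in $m$ by Theorem~\ref{theosup}. If $\theta>1$, then
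Theorem~\ref{theogrowth} gives
$$
A_m(X)\ge c(1)\exp\Big(\frac{(\theta-1)^{3/2}}{16}\,m\Big).
$$
So sampling with derivatives of high order is exponentially ill-conditioned in
the uniform norm unless the oversampling factor is at least $\pi/2$. $\Diamond$

\medskip

II. Let $d=2$, and let $\xi_1,\xi_2,\xi_3\in\R^2$ be vectors of length $1/2$ with
zero sum. Put
$$
f(z)=\sin(z,\xi_1)\,\sin(z,\xi_2)\,\sin(z,\xi_3).
$$
Each of the vectors $\pm\xi_1\pm\xi_2\pm\xi_3$ is either $0$ or $\pm2\xi_j$, so
$f\in\cB(U)$. The zero lines of the three factors divide the plane into
equilateral triangles of height $2\pi$. Their vertices form a lattice with
covering radius $4\pi/3$, on which $f$ vanishes to order $3$. Therefore
$$
3<r(3,2)\le\frac{4\pi}3<\frac{3\pi}2.
$$
Using $f^n(z/n)$ and adding dummy variables, we get $r(m,d)\le4\pi m/9$ for all
$d\ge2$ and $m=3n$. Thus Beurling's radius $\pi/2$ cannot simply be multiplied by
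$m$ in any dimension $d\ge2$. $\Diamond$

\medskip

III. Let $d=2$ again. If the values and the gradients are sampled, then
\cite[Table~1]{AGH} guarantees~(\ref{agh}) for $\rho(X)$ up to $0.8141$, and
Corollary~\ref{coroframe} does so for $\rho(X)\le2$. For $m=10$, the two radii
are $3.2424$ and $10$.

Below the radius $m$ our bound for the sampling constant is explicit. Let $K$ and
$d$ be arbitrary, and let $\rho_K(X)\le\theta m$, $0<\theta<1$. By
Lemma~\ref{lemmaj}, the number $q$ in the proof of Theorem~\ref{theosup} can be
replaced by $w(\theta m)^m$. Hence
$$
A_m(X)\le\frac{1+q_\theta^m}{1-q_\theta^m},\qquad
q_\theta=\frac{\theta\,e^{\sqrt{1-\theta^2}}}{1+\sqrt{1-\theta^2}}<1.
$$
For instance, $q_{1/2}<0.64$, whereas the Taylor remainder $(m/2)^m/m!$ grows
exponentially. $\Diamond$

\end{document}
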